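\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cat}{cat}
\newcommand{\Wi}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title[Dranishnikov's bound on the LS-category]{A short proof of
Dranishnikov's upper bound on the LS-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dranishnikov's inequality
$$
\cat X\le\frac{\cat(u_X)+\dim X}{2},
$$
where $X$ is a CW complex and $u_X:X\to B\pi_1(X)$ classifies its universal
covering. The required cover of $X$ is read off from an explicit coloring of
the vertices of a barycentric subdivision. The bound
$\cat X\le(\cd(\pi_1(X))+\dim X)/2$ follows, and the same proof gives the
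sharper bounds for complexes with $r$-connected universal cover.
\end{abstract}

\maketitle

\section{Introduction}

For a map $f:X\to Y$, the {\em Lusternik-Schnirelmann category} $\cat f$ is
the least $d$ for which $X$ is a union of open sets $U_0,\dots,U_d$ with all
restrictions $f|_{U_i}$ null-homotopic. The LS-category $\cat X$ of a space
is that of its identity map. Two upper bounds for it are classical
(see~\cite{CLOT}). A connected complex satisfies $\cat X\le\dim X$, and a
simply connected one satisfies the Grossman-Whitehead inequality
$\cat X\le\dim X/2$.

Motivated by a conjecture of Rudyak, Dranishnikov~\cite{Dr1},\cite{Dr2}
extended the second bound to complexes with fundamental group $\pi$ in the
form $\cat X\le\cd(\pi)+\dim X/2$, where $\cd$ is the cohomological
dimension. This estimate was refined by Oprea and
Strom~\cite{OS1},\cite{OS2} and by Rudyak~\cite{Ru}. Later
Dranishnikov~\cite{Dr3} showed that the contribution of the group can be
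halved as well. He proved that
\begin{equation}\label{bound}
\cat X\le\frac{\cat(u_X)+\dim X}{2},
\end{equation}
where $u_X:X\to B\pi$ classifies the universal covering $\Wi X\to X$, and
he deduced that $\cat X\le(\cd(\pi)+\dim X)/2$.

The only earlier proof of~\eqref{bound} known to us is the one
in~\cite{Dr3}. With $d=\cat(u_X)$ and $n=\dim X$, it first deforms $u_X$
into the $d$-skeleton of $B\pi$ and shows that $X$ is dominated by the
$n$-skeleton of the Borel construction $\Wi X\times_\pi E\pi^{(d)}$. That
skeleton is then covered with the help of two Kolmogorov-Ostrand multiple
covers. These are built by a double induction, which has to control their
multiplicity on every skeleton and, for one of them, the monotonicity of the
deformations.

In this paper we replace all these steps by one formula. Take an open cover
$U_0,\dots,U_d$ as in the definition of $\cat(u_X)$, and triangulate $X$ so
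finely that each simplex $\sigma$ lies in some $U_i$. Let $\ell(\sigma)$ be
the first such $i$, and give the barycenter of $\sigma$ the color
$$
\left\lfloor\frac{\ell(\sigma)+\dim\sigma}{2}\right\rfloor .
$$
When we pass from a proper face to the whole simplex, the dimension
increases and $\ell$ does not decrease. So the color can stay the same only
if the dimension increases by one and $\ell$ does not change. Hence the
barycenters of one color span a graph, and each component of that graph lies
in a single $U_i$. Such a graph is contractible in $X$, and the open stars
of these graphs form the desired cover.

Several ingredients of this argument are old. Coloring barycenters by
dimension is the standard way to prove $\cat X\le\dim X$. Grouping
consecutive dimensions amounts to the use of dual complexes and complements
of skeleta, as in~\cite{OS1},\cite{Dr3}. Adding the indices of two
filtrations is familiar from the product inequality for the
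LS-category~\cite{CLOT}. The plan of looking for sets that are at once
$1$-dimensional up to homotopy and trivial on $\pi_1$ comes
from~\cite{Dr2} and is explicit in~\cite{OS2}. Our contribution is the
coloring above, in which the two indices are added {\em before} the division
by two. The coloring $\ell(\sigma)+\lfloor\dim\sigma/2\rfloor$ would give
only the older bound $d+n/2$.

\section{Preliminaries}

Simplicial complexes carry the weak topology and need not be finite or
locally finite. Simplices are closed, and members of a cover may be empty.
The complex $X$ is always connected, $\pi=\pi_1(X)$, and $B\pi$ is a CW
complex of type $K(\pi,1)$. The only property of $u_X:X\to B\pi$ that we use
in the proof of~\eqref{bound} is that it is injective on the fundamental
group.

We need three standard facts. For finite complexes the first one follows
from the Lebesgue number lemma by iterated barycentric subdivision. The
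general case is due to J.H.C.~Whitehead (see~\cite[Theorem 16.4]{Mu}).

\begin{prop}\label{fine}
Given an open cover of a simplicial complex, there is a subdivision of the
complex in which every simplex is contained in a member of the cover.
\end{prop}

The subcomplex {\em spanned} by a set $S$ of vertices consists of the
simplices all of whose vertices belong to $S$.

\begin{prop}\label{star}
Let $S$ be a set of vertices of a simplicial complex $K$. Then the union $V$
of the open stars of the vertices in $S$ deformation retracts to the
subcomplex $L$ spanned by $S$.
\end{prop}
\begin{proof}
Write points of $K$ in barycentric coordinates, $x=\sum_v x_vv$, and put
$s(x)=\sum_{v\in S}x_v$. Then $V=\{x\mid s(x)>0\}$, and
$$
H(x,t)=(1-t)x+\frac{t}{s(x)}\sum_{v\in S}x_vv
$$
deforms $V$ within itself to $L$, keeping $L$ fixed. The map $H$ is
continuous on $(V\cap\sigma)\times[0,1]$ for every simplex $\sigma$. Since
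$V$ is open, it is continuous on $V\times[0,1]$.
\end{proof}

\begin{prop}\label{lift}
Suppose that $\Wi X$ is $r$-connected, $r\ge1$. Let $f:C\to X$ be a map of a
connected complex of dimension $\le r$ such that $u_X\circ f$ is
null-homotopic. Then $f$ is null-homotopic.
\end{prop}
\begin{proof}
Since $u_X$ is injective on $\pi_1$, the map $f$ is trivial on $\pi_1$.
Hence it lifts to $\Wi X$. The lift is null-homotopic, being a map from a
complex of dimension $\le r$ to an $r$-connected space.
\end{proof}

\section{Colorings of polyhedra}

The following lemma makes no reference to the fundamental group. The
inequality~\eqref{bound} needs only the case $r=1$.

\begin{lemma}\label{cover}
Let $U_0,\dots,U_d$ be an open cover of an $n$-dimensional simplicial
complex $X$, let $r\ge1$ be an integer, and let
$m=\lfloor\frac{rd+n}{r+1}\rfloor$. Then $X$ has an open cover
$V_0,\dots,V_m$ in which each $V_k$ deformation retracts to a subcomplex
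$L_k$ of a subdivision of $X$ such that
\begin{enumerate}
\item[(a)] $\dim L_k\le r$;
\item[(b)] every component of $L_k$ is contained in some $U_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{fine} we may assume that every simplex $\sigma$ of $X$
lies in some $U_i$. Put
$$
\ell(\sigma)=\min\{i\mid\sigma\subset U_i\},\qquad
c(\sigma)=\left\lfloor\frac{r\ell(\sigma)+\dim\sigma}{r+1}\right\rfloor
\in\{0,\dots,m\}.
$$
The vertices of the barycentric subdivision $\beta X$ are the barycenters
$b_\sigma$, and its simplices correspond to the chains
$\sigma_0\subsetneq\dots\subsetneq\sigma_j$. Let $L_k\subset\beta X$ be
spanned by the vertices $b_\sigma$ with $c(\sigma)=k$, and let $V_k$ be the
union of their open stars in $\beta X$. The sets $V_0,\dots,V_m$ cover $X$,
and $V_k$ deformation retracts to $L_k$ by Proposition~\ref{star}.

Consider an edge $[b_\sigma,b_\tau]$ of $L_k$, where $\sigma\subsetneq\tau$.
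Since $c(\sigma)=c(\tau)$, the two numerators differ by at most $r$:
$$
r\bigl(\ell(\tau)-\ell(\sigma)\bigr)+(\dim\tau-\dim\sigma)\le r.
$$
Here $\dim\tau-\dim\sigma\ge1$, and $\ell(\tau)-\ell(\sigma)\ge0$ because a
set containing $\tau$ contains $\sigma$. Therefore
$$
\dim\tau-\dim\sigma\le r\qquad\text{and}\qquad\ell(\sigma)=\ell(\tau).
$$
By the first relation, a chain that defines a simplex of $L_k$ has at most
$r+1$ terms. This proves~(a). By the second, $\ell(\sigma)$ has the same
value $i$ for all vertices $b_\sigma$ of a given component $C$ of $L_k$. The
simplex of $C$ defined by a chain
$\sigma_0\subsetneq\dots\subsetneq\sigma_j$ lies in $\sigma_j$, and
$\sigma_j\subset U_i$. Thus $C\subset U_i$, which proves~(b).
\end{proof}

\section{Main Result}

\begin{thm}[Dranishnikov~\cite{Dr3}]\label{main}
Every connected simplicial or CW complex $X$ satisfies
$$
\cat X\le\frac{\cat(u_X)+\dim X}{2}.
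$$
\end{thm}
\begin{proof}
Both $\cat X$ and $\cat(u_X)$ are homotopy invariants, and a CW complex has
the homotopy type of a simplicial complex of equal
dimension~\cite[Theorem 2C.5]{Ha}. So let $X$ be simplicial. We may assume
that $n=\dim X$ and $d=\cat(u_X)$ are finite.

Choose an open cover $U_0,\dots,U_d$ of $X$ with every $u_X|_{U_i}$
null-homotopic, and apply Lemma~\ref{cover} with $r=1$. A component $C$ of
$L_k$ has dimension $\le r$ by~(a), and $u_X|_C$ is null-homotopic by~(b).
Since $\Wi X$ is $r$-connected, Proposition~\ref{lift} shows that $C$ is
contractible in $X$. The components of $L_k$ are open in $L_k$ and $X$ is
path connected, so $L_k$ is contractible in $X$. Hence so is $V_k$, which
deforms to $L_k$. Thus $\cat X\le m=\lfloor(d+n)/2\rfloor$.
\end{proof}

As in~\cite{Dr3}, the passage to cohomological dimension rests on the
Eilenberg-Ganea theorem. We use it in the following form: $\cat B\pi=\cd(\pi)$
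for every group $\pi$ (see~\cite{EG}, and~\cite{St},\cite{Sw} for the case
$\cd(\pi)=1$).

\begin{cor}\label{cor}
Every connected CW complex $X$ satisfies
$$
\cat X\le\frac{\cd(\pi_1(X))+\dim X}{2}.
$$
\end{cor}
\begin{proof}
If an open set $W$ is contractible in $B\pi$, then $u_X$ is null-homotopic on
$u_X^{-1}(W)$. Hence $\cat(u_X)\le\cat B\pi=\cd(\pi)$, and
Theorem~\ref{main} applies.
\end{proof}

\subsection{Highly connected universal covers}
The refinements stated at the end of~\cite{Dr3} need no further work.

\begin{thm}\label{main2}
Let $X$ be a connected CW complex whose universal cover is $r$-connected,
$r\ge1$. Then
$$
\cat X\le\frac{r\cat(u_X)+\dim X}{r+1}\le\frac{r\cd(\pi_1(X))+\dim X}{r+1}.
$$
\end{thm}
\begin{proof}
In the proof of Theorem~\ref{main}, apply Lemma~\ref{cover} and
Proposition~\ref{lift} with the given $r$ in place of $r=1$. The sets
$V_0,\dots,V_m$ are again contractible in $X$, and now
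$m=\lfloor(rd+n)/(r+1)\rfloor$. This gives the first inequality. The second
holds because $\cat(u_X)\le\cd(\pi)$.
\end{proof}

\end{document}
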